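\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\pet}{\pi_1^{\textnormal{et}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Recovering a Quasicrystal from Its Finite Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

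\begin{document}

\begin{abstract}
We show that the finite covers of a cut-and-project tiling space remember the scheme that produced it. We consider indecomposable schemes with polytopal windows and finitely generated cohomology, whose dimension and codimension are equal and at least two. The \'etale fundamental group determines the directions of the facets of the window, the number field over which they are defined, and the genus of the lattice. It determines the shape of the tiling space up to finitely many possibilities, and class groups of real quadratic fields show that there is no uniform bound on their number. Within this class, the Penrose and Ammann--Kramer tiling spaces are determined up to homeomorphism by their \'etale fundamental groups. We also classify all of these spaces up to shape equivalence.
\end{abstract}

\keywords{Aperiodic tilings, cut-and-project schemes, \'etale fundamental group, profinite rigidity, shape theory}
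\subjclass[2020]{52C23, 57M10, 20E18, 55P55}

\maketitle

\section{Introduction}

\subsection{Background}

The hull $\Omega$ of a repetitive aperiodic tiling of $\R^d$ is connected but not locally connected, and ordinary homotopy groups say nothing about it. Its useful invariants come from approximating complexes. They include \v Cech cohomology and the shape invariants of Clark and Hunton \cite{CH}. G\"ahler, Liu and Sadun \cite{GLS} recently studied the \emph{\'etale fundamental group} $\pet(\Omega)$, the inverse limit of the deck groups of the connected finite regular covers of $\Omega$. They showed how to compute it from approximants, and used it to separate spaces with the same cohomology.

How much of a tiling can be recovered from this group? In dimension one, the answer can be almost nothing. The Fibonacci and silver mean tilings are built from different quadratic fields, yet both have the free profinite group of rank two \cite{GLS}. In dimension two, \cite{GLS} gives a presentation for the Penrose tiling and counts small covers in several other examples, but it has not been clear what these groups detect. We show that for the standard models of quasicrystals they detect nearly everything.

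A cut-and-project scheme of dimension $d$ and codimension $n$ gives a dense subgroup $\Gamma\cong\Z^{d+n}$ of the internal space $F=\R^n$, and a window in $F$. Our windows are polytopes. The \emph{singular hyperplanes} are the $\Gamma$-translates of the affine hyperplanes spanned by the facets, and we write $\HH$ for the set of all of them. Let $\ell_1,\dots,\ell_m$ be pairwise non-proportional linear forms that define their directions, and put $\Gamma_i=\Gamma\cap\ker\ell_i$. The set $\HH_i$ of singular hyperplanes of direction $i$ consists of a finite number $k_i$ of $\Gamma$-orbits. We call the scheme and its tiling space \emph{admissible} if two conditions hold.
\begin{itemize}
\item[(R)] Every $\Gamma/\Gamma_i$ has rank $\nu:=(d+n)/n$.
\item[(I)] The forms $\ell_i$ cannot be divided into two non-empty sets whose spans meet only in $0$.
\end{itemize}
Condition (I) is indecomposability, which rules out products. For indecomposable almost canonical schemes, (R) is equivalent to finite generation of the cohomology \cite{FHK,Ju}; see \cite[\S2]{GHK}. The Penrose, Ammann--Beenker, T\"ubingen triangle, Socolar, Danzer and Ammann--Kramer tilings are all admissible.

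We will see that $\pet(\Omega)$ is abelian if $\nu\ge3$, and is free if $d=n=1$. The remaining case is $d=n\ge2$, which includes all the tilings just named. In this case the smallest field $K$ over which the forms $\ell_i$ can be written, after scaling and a change of coordinates, is $\Q$ or a real quadratic field. We call it the \emph{field of the window}.

\subsection{Results}

The torus parametrization $\Omega\to(\Gamma\otimes\R)/\Gamma$ induces a surjection from $\pet(\Omega)$ onto the profinite completion $\hat\Gamma$. Let $\hat\HH=\varprojlim\HH/\Delta$, where $\Delta$ runs over the subgroups of finite index in $\Gamma$. A \emph{concurrent triple} consists of three distinct singular hyperplanes that contain a common affine subspace of codimension two. Isomorphisms of profinite groups are always continuous, and objects attached to a second space $\Omega'$ carry primes.

\begin{theorem}\label{thm:main}
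Let $\Omega$ be an admissible tiling space with $d=n\ge2$, and let $\Omega'$ be any admissible tiling space with $\pet(\Omega')\cong\pet(\Omega)$. Then $d'=n'=d$, and the following hold.
\begin{enumerate}
\item The two windows have the same field. Their facet directions are related by a linear map, possibly after Galois conjugation.
\item Every isomorphism $\pet(\Omega)\to\pet(\Omega')$ induces an isomorphism $\psi:\hat\Gamma\to\hat\Gamma'$. There is a $\psi$-equivariant homeomorphism $\theta:\hat\HH\to\hat\HH'$ that matches the closures of the sets of concurrent triples.
\item $\Omega'$ belongs to one of finitely many shape equivalence classes, which depend only on $\Omega$.
\end{enumerate}
\end{theorem}

No peripheral structure, order structure or dynamics is assumed to be preserved. The abstract group knows which covers come from the torus, and it knows the arithmetic that is lost in dimension one. For several classical tilings no ambiguity remains.

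\begin{theorem}\label{thm:penrose}
Let $\Omega$ be the Penrose, T\"ubingen triangle, decorated Ammann--Beenker, decorated Socolar or Ammann--Kramer tiling space. If $\Omega'$ is admissible and $\pet(\Omega')\cong\pet(\Omega)$, then $\Omega'$ is homeomorphic to $\Omega$. The homeomorphism conjugates the translation actions up to a linear change of coordinates.
\end{theorem}

The same method gives a complete classification up to shape. Two schemes are \emph{combinatorially equivalent} if there are an isomorphism $\Gamma\to\Gamma'$ and an equivariant bijection $\HH\to\HH'$ under which a finite family of hyperplanes has a common point exactly when its image does.

\begin{theorem}\label{thm:shape}
Two admissible tiling spaces with $d=n\ge2$ are shape equivalent if and only if their schemes are combinatorially equivalent. For $d=2$, this happens if and only if their shape fundamental groups are isomorphic.
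\end{theorem}

The analogous statement for complex line arrangements fails in both directions \cite{Fa,Ry}. Finally, we show that the ambiguity in Theorem \ref{thm:main}(3) cannot be removed.

\begin{theorem}\label{thm:genus}
For an admissible scheme with $d=n=2$ and no concurrent triples, $\pet(\Omega)$ depends only on $\hat\Gamma$, the subgroups $\hat\Gamma_i$ and the numbers $k_i$. There are arbitrarily large finite families of such spaces with isomorphic \'etale fundamental groups, no two of which are shape equivalent.
\end{theorem}

The proofs begin by replacing $\Omega$ with the complement of a union of subtori in a torus. This model is due to Kalugin \cite{Ka} and was developed by G\"ahler, Hunton and Kellendonk \cite{GHK} to compute cohomology. The ``if'' part of Theorem \ref{thm:shape} then follows from a version of Randell's isotopy theorem \cite{Ra}. We include short proofs of these two facts in the form we need. What is new is the passage back from the group to the scheme.

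That passage has two steps. We first show that an isomorphism which respects certain free quotients must respect individual hyperplanes. This is in the spirit of Rybnikov's rigidity argument \cite{Ry}, and of the Latin squares that arise in the cohomology of line arrangements \cite{LY}. We then show that every isomorphism respects those quotients. Here a hyperbolic automorphism of the torus plays the part that Frobenius plays in Nakamura's characterization of inertia groups \cite{Na}. We never need to know whether the discrete fundamental groups are residually finite.

Section \ref{sec:found} sets up the model, and Section \ref{sec:covers} constructs the free quotients. Section \ref{sec:inc} carries out the first step. Section \ref{sec:recover} carries out the second and proves Theorems \ref{thm:main} and \ref{thm:shape}. Theorem \ref{thm:penrose} is proved in Section \ref{sec:penrose}, and Theorem \ref{thm:genus} in Section \ref{sec:other}.

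\section{Foundations}\label{sec:found}

\subsection{Projection tilings}

Put $V=\Gamma\otimes\R$ and $\T=V/\Gamma$. The inclusion $\Gamma\subset F$ extends to a linear surjection $s:V\to F$, whose kernel $E$ is the physical space. The forms $\ell_i$ span the dual of $F$, because the window is bounded.

\begin{lem}\label{lem:normal}
For an admissible scheme there are a $\Q$-subspace $L\subset\R$ of dimension $\nu$ and a number field $K\subset\R$ with $KL=L$ such that, after choosing coordinates and scaling the forms, $\Q\Gamma=L^n$ and the coefficients of the $\ell_i$ generate $K$. The algebra $\RR$ of endomorphisms of $\Q\Gamma$ that preserve every $\Q\Gamma_i$ is $\End_K(L)$, acting diagonally.
\end{lem}

\begin{proof}
Number the forms so that $\ell_1,\dots,\ell_n$ are a basis, use them as coordinates, and write $\ell_j=\sum_{i\le n}c_{ji}\ell_i$ for $j>n$. By (I), the graph with an edge $ji$ whenever $c_{ji}\ne0$ is connected. Scale the forms so that $c_{ji}=1$ along a spanning tree.

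Each $L_i=\ell_i(\Q\Gamma)$ has dimension $\nu$, so $\Q\Gamma=L_1\times\dots\times L_n$ by counting dimensions. Hence $L_j=\sum_ic_{ji}L_i$, which forces $L_j=c_{ji}L_i$ on every edge. All the $L_i$ are therefore one space $L$, which the $c_{ji}$ preserve. The algebra $K=\Q[c_{ji}]$ is a domain inside $\End_\Q(L)$, so it is a number field.

An element of $\RR$ induces maps $A_i$ on the quotients $\Q\Gamma/\Q\Gamma_i=L$, with $A_jc_{ji}=c_{ji}A_i$. The tree shows that the $A_i$ are equal, and the other edges show that they commute with $K$. The converse is clear.
\end{proof}

The same normalization can be carried out over any field containing the coefficients of the forms, so $K$ is the field of the window. Its degree divides $\nu$.

Since $\nu\ge2$, each $\Gamma_i$ is dense in $\ker\ell_i$. The scheme is thus almost canonical, and its hull has the following standard description \cite{FHK}, \cite[\S\S2--3]{GHK}. Call $v\in V$ \emph{non-singular} if $s(v)$ lies on no singular hyperplane, and record the side of each $H\in\HH$ on which $s(v)$ lies. This embeds the non-singular points in $V\times\{\pm\}^{\HH}$. The hull $\Omega$ is the quotient by $\Gamma$ of the closure of the image, with $E$ acting by translation. It projects to $\T$. In particular, an affine map $F\to F'$ that carries $\HH$ to $\HH'$, and whose linear part carries $\Gamma$ to $\Gamma'$, induces a homeomorphism $\Omega\to\Omega'$ that conjugates the actions up to a linear map $E\to E'$.

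\subsection{A single approximant}

Let $L_\R=L\otimes_\Q\R$, with $K$ acting on the first factor. Then $V=L_\R^n$, each $\ell_i$ defines a map $V\to L_\R$, and $\ell_i(\Gamma)$ is a lattice in $L_\R$. We write $\ell_H=\ell_i$ for $H\in\HH_i$.

A \emph{position} is a family of points $a_H\in L_\R$ with $a_{H+\gamma}=a_H+\ell_H(\gamma)$ for $\gamma\in\Gamma$. Given a position, put
\[
z_H=\ell_H-a_H,\qquad A_H=z_H^{-1}(0),\qquad \tilde M=V\setminus\bigcup_HA_H,\qquad M=\tilde M/\Gamma .
\]
The $A_H$ form a locally finite family of affine subspaces of codimension $\nu$. Thus $M$ is the complement of finitely many subtori of $\T$, and it has the homotopy type of a finite complex. The position is \emph{faithful} if a finite family of subspaces $A_H$ has a common point exactly when the hyperplanes $H$ do.

Faithful positions exist. The map $s$ is given in each coordinate by the multiplication map $L_\R\to\R$, which we also call $s$. Choose a $K$-linear section $\kappa:\R\to L_\R$ of it that extends the inclusion of $L$. For $H=\{\ell_i=h\}$, take $a_H=\kappa(h)$. Applying $\kappa$ or $s$ to the coordinates of a common point shows that this position is faithful.

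\begin{lem}\label{lem:isotopy}
All faithful positions give homeomorphic spaces $M$. There is a faithful position with every $a_H$ in $L$.
\end{lem}

\begin{proof}
Subspaces $A_H$ have a common point if and only if $\sum c_Ha_H=0$ for each minimal $K$-linear relation $\sum c_H\ell_H=0$ among their forms. Use the points $a_H$ of a set of orbit representatives as coordinates on the space of positions. Each of these equations then sets one of finitely many $K$-linear expressions equal to an element of a lattice in $L$.

The equations that hold for the hyperplanes cut out a non-empty affine subspace $\mathcal P$, defined over $\Q$. Its direction has the form $P_0\otimes_KL_\R$. Hence each of the remaining expressions $\sum c_Ha_H$ is either constant on $\mathcal P$ or maps it onto $L_\R$. A constant value is non-zero, because a faithful position exists. So the faithful positions are the complement in $\mathcal P$ of a locally finite union of subspaces of codimension $\nu\ge2$. This set is open and connected, and it contains rational points.

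Now move along a segment of faithful positions. At each time and each $v\in V$, the velocities $\dot a_H$ of the subspaces through $v$ satisfy all the linear relations among their forms. There is therefore a vector $w$ with $\ell_H(w)=\dot a_H$ for all of them. Patch these constant fields with a partition of unity on $\T\times[0,1]$. The resulting isotopy of $\T$ carries the subtori along.
\end{proof}

\begin{prop}[{after \cite{Ka,GHK}}]\label{prop:model}
For a faithful position, there is a shape equivalence $\Omega\to M$ that commutes up to homotopy with the maps to $\T$.
\end{prop}

\begin{proof}
By the isotopy above, we may use the position defined by $\kappa$. Then $s(v)\in H$ exactly when $s(z_H(v))=0$. Fix a Euclidean norm on $L_\R$, and put
\[
P_H(R)=\{v: s(z_H(v))=0,\ |z_H(v)|\le R\},\qquad M_R=\Big(V\setminus\bigcup_HP_H(R)\Big)\Big/\Gamma .
\]
For each $R$, the closed sets $P_H(R)$ form a locally finite family.

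We first show that $M_R\subset M$ is a homotopy equivalence. Given $v$, the subspaces $A_H$ with $s(v)\in H$ have a common point $v_0$. The radial field $\xi(u)=u-v_0$ satisfies $dz_H(\xi)=z_H$ for these $H$, and no other $P_H(R+1)$ comes near $v$. A partition of unity gives a vector field $\xi$ on $\T$ with $dz_H(\xi)=z_H$ on every $P_H(R+1)$. Its flow for time $-t$ maps $M_R$ homeomorphically onto $M_{e^{-t}R}$, by a map homotopic to the inclusion. Since $M$ is the increasing union of these open sets, the claim follows.

Next cover $\T$ by finitely many small open balls. Cut each ball along those hyperplanes $s^{-1}(H)$ for which $P_H(R)$ meets it. The open pieces $U$ are convex. They form a good cover of their union $O$, and $M_{R+1}\subset O\subset M_R$. Let $U^\flat\subset\Omega$ be the set of points over the same ball that have the same signs as $U$ on the cutting hyperplanes. Non-singular points are dense in both $\Omega$ and $\T$, so the sets $U^\flat$ form an open cover of $\Omega$ with the same nerve as $\{U\}$. This nerve is homotopy equivalent to $O$.

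Let $R\to\infty$ and shrink the balls, so that each cover refines the last. The mesh of $\{U^\flat\}$ tends to zero, and the refinement maps of the nerves correspond to the inclusions of the sets $O$. The \v Cech system of $\Omega$ is therefore isomorphic in the pro-homotopy category to $(M_R)$, and so to $M$. The maps of $\Omega$ and of $O$ to $\T$ are both close to maps that factor through the same piecewise affine map on the nerve, which gives the last assertion.
\end{proof}

Thus $G:=\pi_1(M)$ is the shape fundamental group of $\Omega$. Covers with $k$ sheets are classified by homotopy classes of maps to $BS_k$, so pullback is a bijection between the finite covers of $M$ and those of $\Omega$. It respects disjoint unions and fiber products, and therefore components and maps between covers. Hence
\[
\pet(\Omega)\cong\hat G .
\]
If $\nu\ge3$, then $\tilde M$ is simply connected and $G=\Gamma$. If $d=n=1$, then $M$ is a punctured $2$-torus and $G$ is free.

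\section{Constructing covers}\label{sec:covers}

From now on $d=n\ge2$, unless we say otherwise. We fix a faithful position with all $a_H\in L$, and identify $L_\R$ with $\C$ as a real vector space. Each $A_H$ has codimension two. Let $t_H$ be a meridian around it, and let $e_H\in H^1(\tilde M;\Z)$ be the winding number of $z_H$. The meridians normally generate $\pi_1(\tilde M)=\ker(G\to\Gamma)$, and $e_H(t_{H'})=\delta_{HH'}$. So $H_1(\tilde M)$ is the permutation module $\Z[\HH]$.

\subsection{Free quotients}

The form $\ell_i$ maps $M$ onto the torus $L_\R/\ell_i(\Gamma)$ with $k_i$ points removed. Call this surface $S_i$. Its fundamental group $Q_i$ is free of rank $k_i+1\ge2$. Let $q_i:G\to Q_i$ be the induced map.

\begin{lem}\label{lem:fiber}
The map $q_i$ is onto, and its kernel is finitely generated and maps onto $\Gamma_i$. Fix $H\in\HH_i$. If a homomorphism from $G$ to an abelian group kills $t_{H'}$ for all $H'\notin\HH_i$, and kills every element that commutes with a meridian of $H$, then it factors through $q_i$.
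\end{lem}

\begin{proof}
The first part is a standard argument; compare \cite[Lemma 1.5]{No}. Modulo $\Gamma$ there are finitely many intersections of subspaces $A_H$, and $\ell_i$ is constant or surjective on each. Delete the constant values from $S_i$ to get $S_i^\circ$, with preimage $M^\circ$. Patching constant vector fields as in Lemma \ref{lem:isotopy} shows that $M^\circ\to S_i^\circ$ is a fiber bundle. Its fiber $\Phi$ is a torus with fundamental group $\Gamma_i$, from which finitely many subtori of codimension two have been removed. So $\Phi$ is connected and $\pi_1(\Phi)$ is finitely generated.

The map $\pi_1(M^\circ)\to G$ is onto. Small loops around the deleted points lift to loops that bound discs in $M$, because $M\to S_i$ is a surjective submersion. The exact sequence of the bundle therefore gives an exact sequence $\pi_1(\Phi)\to G\to Q_i\to1$.

The kernel of $\pi_1(\Phi)\to\Gamma_i$ is normally generated by meridians of the other directions. Each element of $\Gamma_i$ is represented by a loop in $A_H/\Gamma_i$ that misses the other subtori. Translating this loop by a small circle of vectors transverse to $A_H$ sweeps out a torus in $M$. Hence the element is represented by a loop in a nearby fiber that commutes with a meridian of $H$. A homomorphism as in the statement thus kills $\pi_1(\Phi)$.
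\end{proof}

\subsection{Cyclic covers}

We locate these quotients inside $\hat G$ by means of characters, as one does for pencils on algebraic varieties \cite{Ar}. Let
\[
\Sigma=\{\chi\in\Hom(G,\C^*): H^1(G;\C_\chi)\ne0\},
\]
a Zariski closed set. Let $X$ be the group of characters of finite order, which are the continuous characters of $\hat G$.

The set $X\cap\Sigma$ depends only on $\hat G$. Indeed, for $\chi\in X$ we may replace $\C$ by a $p$-adic completion of the field generated by the values of $\chi$. Every crossed homomorphism then has bounded image and extends continuously to $\hat G$. See \cite{Su} for more on jump loci and profinite completions.

Call a maximal divisible subgroup of $X$ contained in $\Sigma$ a \emph{component}. Isomorphisms of profinite completions preserve components. Let $X_i$, $X^0$ and $X_i^0$ be the subgroups of $X$ pulled back from $Q_i$, $\Gamma$ and $\Gamma/\Gamma_i$, respectively.

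\begin{lem}\label{lem:comp}\leavevmode
\begin{enumerate}
\item There are finitely many components.
\item Each $X_i$ is a component, and meets every other component in a finite set.
\item $X^0\cap\Sigma=\bigcup_iX_i^0$. Moreover, $X_i^0=X_i\cap\prod_{l\ne i}X_l$ and $X^0=\prod_iX_i^0$, the products being taken inside $X$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By Laurent's theorem \cite{La}, the torsion points of a closed subvariety of an algebraic torus lie in finitely many torsion cosets of subtori contained in that subvariety. Apply this to $\Sigma$, embedded in a torus by the values of a character on generators of $G$. If finitely many cosets cover a group, then those of finite index already cover it (B.~H.~Neumann's lemma). A divisible group has no proper subgroup of finite index, so a component lies in a single one of our cosets. That coset is a subtorus, and the component is its torsion subgroup.

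(2) Since $Q_i$ has negative Euler characteristic and inflation is injective on $H^1$, we have $X_i\subset\Sigma$. Let $\chi\in X\setminus X_i$, so that $\chi$ is non-trivial on $P=\ker q_i$. For $\rho\in X_i$, the five-term exact sequence gives
\[
H^1(G;\C_{\chi\rho})=\big(H^1(P;\C_\chi)\otimes\C_\rho\big)^{Q_i}.
\]
The space $H^1(P;\C_\chi)$ is finite dimensional by Lemma \ref{lem:fiber}, so this vanishes for all but finitely many $\rho$. Hence any subgroup of $X$ that lies in $\Sigma$ and contains $\chi$ meets $X_i$ in a finite set. Both claims follow.

(3) For $1\ne\chi\in X^0$ we have $H^*(\Gamma;\C_\chi)=0$, so $H^1(G;\C_\chi)=\Hom_\Gamma(\Z[\HH],\C_\chi)$. This is non-zero exactly when $\chi$ is trivial on some $\Gamma_i$.

A character in $X_l$ kills the meridians of all directions other than $l$. So a character in $X_i\cap\prod_{l\neq i}X_l$ kills every meridian as well as $\ker q_i$, and lies in $X_i^0$. Conversely, (I) gives $\bigcap_{l\ne i}\Gamma_l=0$, so $X^0=\prod_{l\ne i}X_l^0$.
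\end{proof}

There may be components other than the $X_i$. We postpone that difficulty by making a definition.

\begin{definition}
An isomorphism $\phi:\hat G\to\hat G'$ is \emph{aligned} if $m=m'$ and, after renumbering, $\phi^*X_i'=X_i$ for every $i$.
\end{definition}

By Lemma \ref{lem:comp}(3), an aligned isomorphism induces an isomorphism $\psi:\hat\Gamma\to\hat\Gamma'$ with $\psi(\hat\Gamma_i)=\hat\Gamma_i'$. It thus carries $\NN:=\ker(\hat G\to\hat\Gamma)$ onto $\NN'$, and $d=d'$. For any set $I$ of directions, the rank of $\Gamma/\bigcap_{i\in I}\Gamma_i$ is twice the rank of $\{\ell_i\}_{i\in I}$. So the two schemes have the same \emph{circuits}, that is, the same minimal dependent sets of directions.

\section{Covers vs.\ incidences}\label{sec:inc}

In this section we show that an aligned isomorphism remembers which hyperplanes meet. Fix a prime $p$, and let $\Bbbk=\Z/p^k$.

\subsection{Periodic cohomology}

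A function $f:\HH\to\Bbbk$ defines a class $e(f)=\sum_Hf(H)e_H$ in $H^1(\tilde M;\Bbbk)$, and every class has this form. We call a function or a class \emph{periodic} if its $\Gamma$-orbit is finite.

\begin{lem}\label{lem:periodic}
The natural ring map $H^*(\NN;\Bbbk)\to H^*(\tilde M;\Bbbk)$ is injective in degree two. In degree one it is an isomorphism onto the periodic functions.
\end{lem}

\begin{proof}
For $\Delta$ of finite index in $\Gamma$, let $G_\Delta=\pi_1(\tilde M/\Delta)$. Then $H^*(\NN)=\varinjlim H^*(\hat G_\Delta)$. The maps $H^j(\hat G_\Delta)\to H^j(G_\Delta)\to H^j(\tilde M/\Delta)$ are bijective for $j=1$ and injective for $j=2$. (For the first map, a finite extension of $\hat G_\Delta$ that splits over $G_\Delta$ splits.) It is therefore enough to show that $\varinjlim H^*(\tilde M/\Delta)$ maps isomorphically onto the periodic classes.

The ring $\Bbbk$ is self-injective, so $J=\Hom_\Bbbk(\Bbbk\Gamma,\Bbbk)$ is an injective module over the Noetherian ring $\Bbbk\Gamma$. Its periodic part $J_0$ consists of the elements killed by an ideal of finite index. We claim that $J_0$ is also injective. A map from an ideal $\mathfrak b$ to $J_0$ kills $\mathfrak a\mathfrak b$ for some ideal $\mathfrak a$ of finite index. By the Artin--Rees lemma it kills $\mathfrak a^c\cap\mathfrak b$ for some $c$. So it extends to a map $\Bbbk\Gamma/\mathfrak a^c\to J$, whose image lies in $J_0$. This verifies Baer's criterion.

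The chains of $\tilde M$ are homotopy equivalent to a finite complex of finitely generated free $\Bbbk\Gamma$-modules. Hence
\[
\varinjlim H^*(\tilde M/\Delta)=\Hom_{\Bbbk\Gamma}(H_*(\tilde M),J_0)\subset\Hom_{\Bbbk\Gamma}(H_*(\tilde M),J)=H^*(\tilde M).
\]
The left side is the periodic part, since $H_*(\tilde M)$ is a finitely generated module.
\end{proof}

Let $\phi$ be aligned. By the lemma, $\phi^*$ is an equivariant isomorphism from the periodic functions on $\HH'$ to the module $C$ of periodic functions on $\HH$.

This map respects the decomposition $C=\bigoplus C_i$ by directions. To see this, let $l\ne i$ and take $\gamma\in\Gamma_i$ with $\ell_l(\gamma)\ne0$. Then $(\gamma-1)C_l=C_l$, because the partial sums of a periodic $\Bbbk$-valued sequence are periodic. Since $\Gamma_i$ acts trivially on $C_i$, we get $\sum_{\gamma\in\Gamma_i}(\gamma-1)C=\bigoplus_{l\ne i}C_l$. These submodules are respected by $\phi^*$, and each $C_i$ is an intersection of them.

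Let $\Delta\subset\Gamma$ have finite index, and let $\Delta'\subset\Gamma'$ correspond to it under $\psi$. Taking invariants and letting $k\to\infty$, we obtain isomorphisms
\begin{equation}\label{eq:matrix}
\phi^*:\Z_p^{\,\HH_i'/\Delta'}\longrightarrow\Z_p^{\,\HH_i/\Delta}.
\end{equation}
For $\Delta=\Gamma$ this gives $k_i=k_i'$.

\subsection{Relations among products}

Let $I$ be a circuit, which we relabel as $\{0,\dots,r\}$. Here $r\ge2$. Scale its forms by elements of $K$ so that $\ell_0+\dots+\ell_r=0$. This changes the classes $e_H$ only by signs that depend on the direction. Let $Y_I\subset\HH_0\times\dots\times\HH_r$ be the set of tuples with a common point. Any $r$ members of such a tuple determine the last. For $r=2$ these tuples are concurrent triples.

\begin{lem}\label{lem:relation}
Let $f_i:\HH_i\to\Bbbk$ be functions, for $i\in I$. The relation
\begin{equation}\label{eq:OS}
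\sum_{j=0}^r(-1)^j\prod_{i\ne j}e(f_i)=0
\end{equation}
holds in $H^r(\tilde M;\Bbbk)$ if and only if both of the following hold.
\begin{enumerate}
\item[(a)] If $\prod_{i\ne j}f_i(H_i)\ne0$, then $(H_i)_{i\ne j}$ extends to a tuple in $Y_I$.
\item[(b)] For each tuple in $Y_I$, the product $\prod_{i\ne j}f_i(H_i)$ is independent of $j$.
\end{enumerate}
\end{lem}

\begin{proof}
For a tuple in $Y_I$ we have $\sum z_{H_i}=0$. The classes $e_{H_i}$ are thus pulled back from the subset $\{\sum z_i=0\}$ of $(\C^*)^{r+1}$, and they satisfy the Orlik--Solomon relation $\sum_j(-1)^j\prod_{i\ne j}e_{H_i}=0$ \cite{OS}. On the part of $\tilde M$ inside a ball, only finitely many $e_H$ are non-zero. If (a) and (b) hold, the left side of \eqref{eq:OS} restricts there to a finite combination of Orlik--Solomon relations. So it vanishes on every cycle, and hence vanishes, as $\Bbbk$ is self-injective.

For the converse, fix $j\ne l$ in $I$ and hyperplanes $H_i\in\HH_i$ for $i\ne j$. Let $Z=\bigcap_{i\ne j}A_{H_i}$, and choose a point of $Z$ that lies only on those $A_H$ which contain $Z$. The $z_{H_i}$ are coordinates on a transverse slice through this point. Consider the torus $|z_{H_i}|=\epsilon_i$ in the slice, where the $\epsilon_i$ are small and of very different sizes, and $\epsilon_l$ is the largest. A subspace $A_H$ that contains $Z$ has an equation $\sum c_iz_{H_i}=0$ with $c_i\in K$. On the torus one term of this sum dominates, so the torus lies in $\tilde M$.

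The classes $e_{H_i}$ with $i\ne j$ restrict to a basis for the first cohomology of the torus. If some $H_j$ completes the tuple, then $z_{H_j}$ is close to $-z_{H_l}$, so $e_{H_j}$ and $e_{H_l}$ have the same restriction. Every other $e_H$ with direction in $I$ restricts to zero. Evaluating \eqref{eq:OS} on the torus gives $\prod_{i\ne j}f_i(H_i)=0$ when there is no $H_j$. Otherwise it gives $\prod_{i\ne j}f_i(H_i)=\prod_{i\ne l}f_i(H_i)$, the relative sign being fixed by the Orlik--Solomon relation.
\end{proof}

\subsection{Individual hyperplanes}

Call a hyperplane \emph{$I$-active} if it belongs to a tuple in $Y_I$. This property is $\Gamma$-invariant. For a class $b\in\HH/\Delta$, let $1_b$ be its indicator function.

\begin{prop}\label{prop:monomial}
Let $\phi$ be aligned and let $I$ be a circuit. Assume that $|I|=3$, or that $\phi$ is induced by a homotopy equivalence $M\to M'$. For every $\Delta$ of finite index there is a bijection $\theta$ from the $I$-active classes in $\HH/\Delta$ to those in $\HH'/\Delta'$ such that
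\begin{equation}\label{eq:monomial}
\phi^*1_{\theta(b)}=c(b)\,1_b,\qquad c(b)\in\Z_p^\times .
\end{equation}
It carries the image of $Y_I$ onto the image of $Y_I'$. Up to sign, $c$ is constant on each tuple of $Y_I$.
\end{prop}

\begin{proof}
Scale the forms of $I$ on both sides as above. This accounts for the signs in the statement. Both $\phi^*$ and its inverse preserve relations \eqref{eq:OS} among periodic functions. If $|I|=3$, this is because the relation can be tested in $H^2(\NN;\Bbbk)$, by Lemma \ref{lem:periodic}. In the other case, the homotopy equivalence lifts to a homotopy equivalence $\tilde M\to\tilde M'$.

\smallskip\noindent\textbf{Step 1: Choosing $\Delta$.}
Call $\Delta$ \emph{adapted} if, for every $j\in I$, the map
\[
\Delta\longrightarrow\bigoplus_{i\in I\setminus\{j\}}\Delta/(\Delta\cap\Gamma_i)
\]
is onto. This can be tested on completions, so $\Delta'$ is then adapted too. If the lattice $\Lambda\subset L$ is a large enough multiple of a fixed one, then $\Gamma$ maps onto a group containing $\{x\in\Lambda^I:\sum x_i=0\}$, and the preimage of this set is adapted. Multiples of an adapted subgroup are adapted. So every subgroup of finite index contains an adapted one.

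Assume for now that $\Delta$ is adapted. Then $\ell_j(\Delta)=\sum_{i\ne j}\ell_i(\Delta)$ for each $j$, so all the $\ell_i(\Delta)$ equal one lattice $\Lambda$. Identify $\{\ell_i=h\}$ with $h$. A class in $\HH_i/\Delta$ is then a coset of $\Lambda$ in $\R$, and $(b_0,\dots,b_r)$ is in the image of $Y_I$ exactly when $\sum b_i=0$ in $\R/\Lambda$. In that case, any representatives of $r$ of the classes extend to a tuple of $Y_I$ whose last member lies in the remaining class. Hence the functions $1_{b_i}$ satisfy (a) and (b) of Lemma \ref{lem:relation}.

\smallskip\noindent\textbf{Step 2: Indicators go to multiples of indicators.}
Let $(b_0',\dots,b_r')$ be in the image of $Y_I'$, and put $f_i=\phi^*1_{b_i'}$. These non-zero functions satisfy (a) and (b) modulo every $p^k$, and therefore in the domain $\Z_p$.

Choose $j$, and choose any $H_i$ in the support of $f_i$ for each $i\ne j$. By (a) some $H_j$ completes the tuple. By (b), after cancellation, $f_l(H_l)=f_j(H_j)$ for every $l$. Since $r\ge2$, any two hyperplanes in the supports of two different $f_i$ can be included among the chosen ones. It follows that they lie in a common tuple of $Y_I$, and that all non-zero values of all the $f_i$ are equal.

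Thus, for each $I$-active class $b'$,
\[
\phi^*1_{b'}=u(b')\,1_{S(b')},
\]
where $S(b')$ is a non-empty set of $I$-active classes and the non-zero scalar $u$ is constant on tuples. By symmetry, $(\phi^*)^{-1}1_b=v(b)\,1_{S'(b)}$ for each $I$-active $b$, with $v$ constant on tuples.

\smallskip\noindent\textbf{Step 3: The sets are singletons.}
Every member of $S(b_0')$ shares a tuple with any fixed member of $S(b_1')$. So $v$ is constant on $S(b_0')$, and likewise on each $S(b')$. Composing the two formulas shows that $1_{b'}$ is a scalar multiple of $\sum_{b\in S(b')}1_{S'(b)}$. Indicator functions cannot cancel in characteristic zero, so $S'(b)=\{b'\}$ for all $b\in S(b')$. Since $(\phi^*)^{-1}$ is injective, $S(b')$ is a single class. This proves \eqref{eq:monomial}, and the other assertions follow from Step 2.

\smallskip\noindent\textbf{Step 4: General $\Delta$.}
Choose an adapted $\Delta_1\subset\Delta$. Because $\phi^*$ is equivariant, the bijection for $\Delta_1$ is equivariant and $c$ is $\Gamma$-invariant. Summing \eqref{eq:monomial} over $\Delta$-orbits gives the result for $\Delta$.
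\end{proof}

Equation \eqref{eq:monomial} shows that $\theta(b)$ and $c(b)$ do not depend on the circuit in which $b$ is active. The bijections preserve directions, by \eqref{eq:matrix}, and are compatible as $\Delta$ varies.

\section{Recovering the scheme}\label{sec:recover}

\subsection{Every isomorphism is aligned}

We must rule out an isomorphism that sends some $X_j'$ to a component other than the $X_i$. To do so we transport a hyperbolic automorphism of $M'$ to $\hat G$. A power of it is aligned, so Proposition \ref{prop:monomial} restricts how its two eigenvalues can appear on meridians.

\begin{prop}\label{prop:aligned}
Let $\Omega$ and $\Omega'$ be admissible, with $d=n\ge2$ and $d'=n'\ge2$. Every isomorphism $\phi:\hat G\to\hat G'$ is aligned.
\end{prop}

\begin{proof}
\textbf{Step 1: The automorphism.}
Choose $\sigma\in\End_{K'}(L')$ that preserves a lattice and has eigenvalues $\lambda^{\pm1}$, where $\lambda$ is not a root of unity. If $K'=\Q$, take a hyperbolic element of $SL_2(\Z)$. Otherwise take a unit of $K'$ of norm one and infinite order. Let $\sigma$ act diagonally on $V'$. Suitable powers of $\sigma$ are congruent to the identity modulo any given integer, and the points $a_H'$ lie in $L'$. So a power of $\sigma$ preserves $\Gamma'$ and the family of subspaces $A_H'$. It gives a homeomorphism of $M'$, and hence an automorphism of $\hat G'$, which we again call $\sigma$.

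Put $\tau=\phi^{-1}\sigma\phi$. By Lemma \ref{lem:comp}(1), we may pass to a power that fixes every component. Then $\tau$ is an aligned automorphism of $\hat G$. Call a hyperplane of $\HH$ \emph{active} if it belongs to a concurrent triple, and apply Proposition \ref{prop:monomial} with $\Delta=\Gamma$. After passing to a further power, we have
\begin{equation}\label{eq:diag}
\tau^*1_b=c(b)\,1_b\qquad\text{for every active orbit }b,
\end{equation}
with $c$ constant up to sign on concurrent triples. We replace $\lambda$ by the corresponding power.

\smallskip\noindent\textbf{Step 2: Two eigenclasses.}
Fix a direction $j$ of $\Omega'$. Choose eigenvectors of $\sigma$ in $\Hom(\Gamma'/\Gamma_j',\Q_p(\lambda))$, with integral values, and pull them back by $\phi$. We obtain linearly independent continuous homomorphisms $\alpha,\beta:\hat G\to\Q_p(\lambda)$ with $\tau^*\alpha=\lambda\alpha$ and $\tau^*\beta=\lambda^{-1}\beta$.

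The pair $(\alpha,\beta)$ factors through the free profinite group $\hat Q_j'$. It therefore lifts to a homomorphism into the Heisenberg group over the integers of $\Q_p(\lambda)$. Taking commutators there gives
\begin{equation}\label{eq:commute}
\alpha(g)\beta(h)=\alpha(h)\beta(g)\qquad\text{whenever }g,h\in G\text{ commute}.
\end{equation}
Write $\alpha_H=\alpha(t_H)$ and $\beta_H=\beta(t_H)$. These $\Gamma$-invariant functions on $\HH$ are the restrictions of $\alpha$ and $\beta$ to $\NN$, so $\tau^*$ multiplies them by $\lambda$ and $\lambda^{-1}$.

We claim that $\phi^*X_j'$ meets some $X_i$ in an infinite set. Suppose first that both functions vanish. Then the characters of $\Gamma'/\Gamma_j'$ of $p$-power order pull back to characters that kill all meridians. These form an infinite subset of $X^0\cap\Sigma$, and the claim follows from Lemma \ref{lem:comp}(3).

\smallskip\noindent\textbf{Step 3: The remaining case.}
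Suppose that the functions do not both vanish. We will find $H$ with $(\alpha_H,\beta_H)\ne(0,0)$ such that
\begin{equation}\label{eq:cross}
\alpha_H\beta_{H'}=\alpha_{H'}\beta_H\qquad\text{for every $H'\in\HH$ not parallel to $H$}.
\end{equation}
If $H$ and $H'$ do not lie in a common concurrent triple, then near a general point of $A_H\cap A_{H'}$ there are only these two subspaces. Their meridians there commute, and the equation follows from \eqref{eq:commute}. So we are done if $H$ can be chosen inactive.

If it cannot, both functions are supported on active orbits. By \eqref{eq:diag}, $c=\lambda$ on the support of the first and $c=\lambda^{-1}$ on the support of the second. Since $\lambda\ne\pm\lambda^{-1}$, no concurrent triple meets both supports. Hence both sides of \eqref{eq:cross} vanish when $H$ and $H'$ lie in a common triple, and any $H$ in either support will do.

Let $i$ be the direction of $H$, and put $\delta=\alpha_H\beta-\beta_H\alpha\ne0$. By \eqref{eq:cross}, $\delta$ kills the meridians of all other directions. By \eqref{eq:commute}, it kills everything that commutes with a meridian of $H$. Lemma \ref{lem:fiber} shows that $\delta$ factors through $\hat Q_i$. It also factors through $\hat Q_j'$. Its image is an infinite abelian pro-$p$ group, whose characters give infinitely many elements of $X_i\cap\phi^*X_j'$. This proves the claim.

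By Lemma \ref{lem:comp}(2), the component $\phi^*X_j'$ equals $X_i$. This holds for every $j$, and the same argument applies to $\phi^{-1}$. The $X_i$ are distinct, as they are non-trivial on different meridians, so $\phi$ is aligned.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The group $\hat G$ is not abelian, since it maps onto $\hat Q_i$. It is not free, since it has at least $m\ge3$ components. So $d'=n'\ge2$. By Proposition \ref{prop:aligned} every isomorphism is aligned, and $d'=d$.

\smallskip\noindent\textbf{Part (2).}
Apply Proposition \ref{prop:monomial} to all circuits of size three, and take the inverse limit over $\Delta$. This gives a $\psi$-equivariant homeomorphism between the active parts of $\hat\HH$ and $\hat\HH'$, which matches the closures of the sets of concurrent triples. Since $k_i=k_i'$, the same number of orbits remains in each direction. They are copies of $\hat\Gamma/\hat\Gamma_i$ and $\hat\Gamma'/\hat\Gamma_i'$, and we match them in any equivariant way.

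\smallskip\noindent\textbf{Part (1).}
Consider the rational vector space of linear maps $\Q\Gamma\to\Q\Gamma'$ that send each $\Q\Gamma_i$ into $\Q\Gamma_i'$. After tensoring with $\Q_p$ it contains an invertible map, namely the $p$-part of $\psi$. So the determinant is not identically zero on this space, and it contains an invertible rational map $A$.

Use the same basis of directions and the same spanning tree for both schemes in Lemma \ref{lem:normal}. As in the proof of that lemma, $A$ is diagonal, given by a single map $B:L\to L'$ with $c_{ji}'=Bc_{ji}B^{-1}$. Conjugation by $B$ is thus a field isomorphism $\iota:K\to K'$ with $\ell_i'=\iota(\ell_i)$. The fields have degree at most two, so $K=K'$, and $\iota$ is the identity or Galois conjugation.

\smallskip\noindent\textbf{Part (3).}
Identify $\Q\Gamma'$ with $\Q\Gamma$ by $A$. Then $\psi$ is a unit of $\RR\otimes\hat\Z$, and $\hat\Gamma'=\psi\hat\Gamma$. Let
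\[
\OO=\{x\in\RR:x\Gamma\subset\Gamma\},\qquad\mathfrak a=\RR\cap\psi\hat\OO .
\]
Here $\OO$ is an order in $\RR$, which is $K$ or $M_2(\Q)$, and $\mathfrak a$ is a locally principal fractional right ideal. Comparing completions gives
\begin{equation}\label{eq:genus}
\Gamma'=\mathfrak a\Gamma .
\end{equation}
By the Jordan--Zassenhaus theorem \cite[Theorem 26.4]{Re}, there are finitely many such ideals up to left multiplication by $\RR^\times$. So there are finitely many possibilities for $\Gamma'$ with its subgroups $\Gamma_i'$, up to isomorphism. The numbers $k_i'$ are known.

These data allow only finitely many combinatorial types. Indeed, a finite family of hyperplanes has a common point exactly when no two are parallel and each subfamily indexed by a circuit has a common point. Choose orbit representatives whose points $a_H'$ lie in fixed fundamental domains of the lattices $\ell_i(\Gamma')$. Fix a circuit with relation $\sum c_i\ell_i=0$, and a representative $H_i$ in each of its directions. If $\sum c_ia_{H_i}'$ is outside the lattice $\sum c_i\ell_i(\Gamma')$, then no translates of the $H_i$ have a common point. If it is inside, its value determines which translates do. That value is bounded, so it has finitely many possibilities.

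Finally, a combinatorial equivalence turns a faithful position for one scheme into a faithful position for the other. By Lemma \ref{lem:isotopy} and Proposition \ref{prop:model}, combinatorially equivalent schemes have shape equivalent hulls. \qed

\subsection{Proof of Theorem \ref{thm:shape}}

We have just seen that combinatorial equivalence implies shape equivalence, and shape equivalence implies $G\cong G'$.

Conversely, a shape equivalence gives a homotopy equivalence $M\to M'$. Let $\phi:G\to G'$ be the induced isomorphism or, if $d=2$, any isomorphism. Its completion is aligned, and $\psi(\Gamma)=\Gamma'$. Proposition \ref{prop:monomial} applies to every circuit, since for $d=2$ all circuits have three elements. We obtain an equivariant map $\theta$, defined on the closure of the set of hyperplanes that are active in some circuit, which matches the closures of $Y_I$ and $Y_I'$ for every $I$.

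Let $H\in\HH$ be such a hyperplane. In $H_1(\tilde M')$, the class $\phi_*t_H$ is a combination of finitely many meridians. Evaluating \eqref{eq:monomial} on $t_H$ shows that, for every $\Delta$, one of the corresponding hyperplanes agrees with $\theta(H)$ modulo $\Delta'$. So $\theta(H)$ is one of them, and in particular lies in $\HH'$. Matching the remaining orbits as before, we get an equivariant bijection $\HH\to\HH'$ that preserves directions.

Suppose that hyperplanes $\{\ell_i=h_i\}$ in $\HH$ form a tuple in the closure of $Y_I$. Then $\sum c_ih_i$ lies in every multiple of the lattice $\sum c_i\ell_i(\Gamma)$, so it is zero and the tuple lies in $Y_I$. The same holds for $\HH'$. Hence the bijection carries $Y_I$ onto $Y_I'$ for every circuit, and is a combinatorial equivalence. \qed

\section{The Penrose tiling and its relatives}\label{sec:penrose}

Call a scheme \emph{centered} if $\HH$ consists of the $\Gamma$-translates of the linear hyperplanes $\ker\ell_i$. When $K\ne\Q$ we scale $F$ so that $L=K$. Then $\Gamma\subset K^d$, and Galois conjugation can be applied to the lattice and the forms together.

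\begin{prop}\label{prop:centered}
Let $\Omega$ be admissible and centered, with $d=n\ge2$ and $K\ne\Q$. Suppose that the linear relations among the $\ell_i$ are spanned by those with three terms, as is automatic for $d=2$. Let $\Omega'$ be admissible with $\pet(\Omega')\cong\pet(\Omega)$. Then, after an affine change of coordinates, $\Omega'$ is centered and has lattice $\mathfrak a\Gamma$ and forms $\ell_i$, or the Galois conjugates of these, for some invertible ideal $\mathfrak a$ of $\OO$. In particular, there are at most $2\,|\Pic(\OO)|$ such spaces up to homeomorphism.
\end{prop}

\begin{proof}
The map $B:K\to K$ in the proof of Theorem \ref{thm:main} is $\iota$ followed by a scalar. With \eqref{eq:genus}, this gives the statement about the lattice and the forms. We know that $k_i'=1$. It remains to find a point of $F'$ that lies on a singular hyperplane of every direction.

Let $\hat K=K\otimes\hat\Z$, and form the $K$-vector space
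\[
W=(\R\oplus\hat K)/\{(x,-x):x\in K\}.
\]
It contains $\R$ and $\hat K$, and their intersection is $K$. Choose hyperplanes $H_i'=\{\ell_i'=h_i\}$ in $\HH'$. To the point $H_i'+\gamma$ of $\hat\HH_i'$, where $\gamma\in\hat\Gamma'$, assign the height $h_i+\ell_i'(\gamma)\in W$. The concurrent triples form finitely many $\Gamma'$-orbits, so their closure consists of their $\hat\Gamma'$-translates. The heights of any triple in this closure therefore satisfy the linear relation among its forms.

Let $x_i$ be the height of $\theta(\ker\ell_i)$. By Theorem \ref{thm:main}(2), the $x_i$ satisfy every three-term relation among the $\ell_i'$, and hence every relation. So $x_i=\ell_i'(w)$ for some $w\in W^d$. Since $\hat K^d=K^d+\hat\Gamma'$, we can write $w=y+\gamma$ with $y\in\R^d$ and $\gamma\in\hat\Gamma'$. Then
\[
\ell_i'(y)-h_i\in\R\cap\ell_i'(\hat\Gamma')=\ell_i'(\Gamma')
\]
for every $i$, so $y$ is the required point.
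\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:penrose}]
The lattices and singular hyperplanes of these tilings are standard; see \cite[\S\S5--6]{GHK}. All five schemes are centered. We check that Proposition \ref{prop:centered} applies, that $\Pic(\OO)$ is trivial, and that each scheme is linearly equivalent to its Galois conjugate. The theorem then follows from the description of the hull in Section \ref{sec:found}.

In the planar cases $F=\C$ and $\Gamma$ is a ring of cyclotomic integers. The singular lines through $0$ are $\{z=\omega\bar z\}$, where $\omega$ runs over the set below. Here $\mu_q$ denotes the $q$-th roots of unity, and $\zeta_q$ a primitive one.
\[
\begin{array}{l|c|c|c}
&\Gamma&\omega&K\\\hline
\text{Penrose}&\Z[\zeta_5]&\mu_5&\Q(\sqrt5)\\
\text{T\"ubingen triangle}&\Z[\zeta_5]&-\mu_5&\Q(\sqrt5)\\
\text{decorated Ammann--Beenker}&\Z[\zeta_8]&\mu_8&\Q(\sqrt2)\\
\text{decorated Socolar}&\Z[\zeta_{12}]&\mu_{12}&\Q(\sqrt3)
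\end{array}
\]
In each row the lines are defined over the real subfield of $\Q\Gamma$, and four of them have an irrational cross-ratio. So $K$ is as shown. The order $\OO$ is the ring of integers of $K$, which has class number one. An automorphism of the cyclotomic field that is non-trivial on $K$ preserves $\Gamma$, commutes with complex conjugation, and permutes the values of $\omega$. It identifies the scheme with its conjugate.

For the Ammann--Kramer tiling, let $\varphi$ be the golden mean. The lattice $\Gamma$ is generated by the vertices of an icosahedron, the cyclic permutations of $(0,\pm1,\pm\varphi)$. The singular planes through $0$ are the $15$ planes spanned by two vertices, which are the mirrors of the icosahedral group. The five planes through a vertex show that $K=\Q(\sqrt5)$.

Every root of this reflection group is obtained from the three simple roots by applying simple reflections. Each such step is trivial or is a three-term relation, so these relations span all relations. The five neighbors of a vertex $v$ add up to $\sqrt5\,v$, so $\OO$ is $\Z[\sqrt5]$ or $\Z[\varphi]$. Both orders have trivial Picard group. Finally, Galois conjugation, followed by multiplication by $\varphi$ and a transposition of two coordinates, preserves the set of vertices. It therefore preserves the lattice and the planes.
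\end{proof}

\section{Other examples}\label{sec:other}

We end with two ways in which the \'etale fundamental group does lose information.

\subsection{Rational directions}

\begin{example}[Undecorated Ammann--Beenker]
This tiling has the centered scheme with forms $x$, $y$, $x+y$, $x-y$ and lattice
\[
\Gamma=\{(x_1+x_2t,\ y_1+y_2t): x_1,x_2,y_1,y_2\in\Z,\ x_2\equiv y_2\bmod2\},\qquad t=1/\sqrt2 .
\]
Its \'etale fundamental group, which was left undetermined in \cite{GLS}, is given by Proposition \ref{prop:model}. It is the profinite completion of the fundamental group of $\T^4$ minus the four $2$-tori $x=0$, $y=0$ and $x=\pm y$.

The field of the window is $\Q$, although the inflation factor is $1+\sqrt2$. Replacing $t$ by any other irrational number gives a combinatorially equivalent scheme, and so a tiling space with the same shape and the same covers. This is the planar form of the coincidence between the Fibonacci and silver mean tilings. By Theorem \ref{thm:penrose}, it disappears when the tiles are decorated.
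\end{example}

\subsection{Windows in general position}

When there are no concurrent triples, meridians of different directions commute, as in the theorem of Oka and Sakamoto on plane curves \cite{OkS}. This lets us compute the whole group.

\begin{proof}[Proof of Theorem \ref{thm:genus}]
Let $H\in\HH_i$. No two other subtori meet on $A_H/\Gamma_i$. So the bundle in the proof of Lemma \ref{lem:fiber} extends over the corresponding puncture of $S_i$, and is a product near it. Hence a meridian of $H$ centralizes $\ker q_i$. Since this kernel is normal, all conjugates of the meridian do too.

Let $\NN_i\subset\hat G$ be the closed normal subgroup generated by the meridians of direction $i$. These subgroups generate $\NN$. Each $\NN_i$ centralizes $\ker(\hat G\to\hat Q_i)$, which contains all the others. Put $P_i=\ker(\hat Q_i\to\hat\Gamma/\hat\Gamma_i)$. Then $\NN_i$ maps onto $P_i$ and trivially to $P_l$ for $l\ne i$. So $\NN\to\prod P_i$ is onto, and its kernel $Z$ is central in $\NN$.

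Closed subgroups of free profinite groups are projective \cite{RZ}. Each map $\NN_i\to P_i$ therefore splits, and the images of the splittings commute. Thus $\NN=Z\times\prod P_i$. Lemma \ref{lem:periodic} applies also to the surfaces $S_i$, with the same proof. It shows that $H^1(\prod P_i;\Z/p)\to H^1(\NN;\Z/p)$ is onto for every prime $p$. Hence $Z$ is trivial, and
\[
\hat G\cong\Big\{(\gamma,g_1,\dots,g_m)\in\hat\Gamma\times\prod_i\hat Q_i:\ \gamma\text{ and }g_i\text{ agree in }\hat\Gamma/\hat\Gamma_i\text{ for all }i\Big\}.
\]
By Gasch\"utz's lemma \cite{RZ}, any two surjections from a free profinite group of finite rank onto the same profinite group differ by an automorphism of the source. So the right side depends only on $\hat\Gamma$, the $\hat\Gamma_i$ and the $k_i$.

Now let $K=\Q(\sqrt D)$ be a real quadratic field, with class number $h$. For each non-zero ideal $\mathfrak a$ of its ring of integers, take $\Gamma=\mathfrak a\oplus\mathfrak a$ and the forms
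\[
x,\qquad y,\qquad x+y,\qquad x+\sqrt D\,y .
\]
Take as window a quadrilateral with one side in each direction. By avoiding countably many linear conditions on the positions of its sides, we can ensure that there are no concurrent triples. The ideal $\mathfrak a$ is locally principal, so all these spaces have the same \'etale fundamental group.

By Lemma \ref{lem:normal}, a combinatorial equivalence between two of these schemes that fixes each direction acts on the lattice as a scalar in $K$. It exists only if the two ideals are in the same class. There are $24$ permutations of the directions, so Theorem \ref{thm:shape} gives at least $h/24$ different shapes. By Gauss's genus theory, $h$ tends to infinity with the number of prime factors of the squarefree integer $D$.
\end{proof}

\begin{remark}
For planar windows in general position, Theorems \ref{thm:main} and \ref{thm:genus} together classify the \'etale fundamental groups exactly. When there are concurrent triples, we have not determined which of the finitely many shapes allowed by Theorem \ref{thm:main} actually share a group. In particular, we do not know whether a non-trivial ideal class can occur in Proposition \ref{prop:centered} for a space $\Omega'$ not homeomorphic to $\Omega$.
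\end{remark}

\end{document}
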